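# A short proof that generic translation lengths are asymmetric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi proved that, for a non-elementary and asymptotically asymmetric random walk $(Z_n)$ on an asymmetric metric space, $|\tau(Z_n)-\tau(Z_n^{-1})|$ tends to infinity in probability. We give a short proof from the definitions, with the same hypotheses and a slightly stronger conclusion. It uses no pivotal times and no information about the geometry of sample paths. We also give a direct proof of the application to $\mathrm{Out}(F_N)$.

## 1. Introduction

### Setting

We use the setting of [C3, §2]. Let $(X,d)$ be a possibly asymmetric metric space with basepoint $o$, and put
$$\rho(x,y)=d(x,y)+d(y,x).$$
We assume that every ordered pair of points is joined by a *geodesic*, that is, a path $\gamma$ with $d(\gamma(s),\gamma(t))=t-s$ for $s\le t$. The metric is also assumed locally symmetric: for each $x$ there are $\epsilon,c>0$ such that $d(y,z)\le c\,d(z,y)$ on the set where $\min(d(x,\cdot),d(\cdot,x))<\epsilon$. We use this only to know that geodesics are $\rho$-continuous.

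An isometry $a$ with orbit $A=\{a^ko:k\in\mathbb Z\}$ has the *bounded geodesic image property* (BGIP) if the following hold for some $\kappa\ge1$.

- $d(a^ko,a^lo)\ge |k-l|/\kappa-\kappa$ for all $k,l$.
- The projection $\pi_A(x)=\{y\in A:d(x,y)=d(x,A)\}$ is nonempty for every $x$.
- Every geodesic $\gamma$ with $\rho(\gamma,A)>\kappa$ satisfies $\operatorname{diam}_d\pi_A(\gamma)\le\kappa$.

Isometries $a,b$ are *independent* if, for every $c$, only finitely many pairs $(k,l)$ satisfy $\rho(a^ko,b^lo)\le c$ [C3, Definition 2.6].

Let $G$ be a countable group of isometries of $X$. Put
$$\tau(g)=\lim_{n\to\infty}\frac{d(o,g^no)}n,\qquad \Delta(g)=\tau(g)-\tau(g^{-1}).$$
Both functions are invariant under conjugation.

Let $\mu$ be a probability measure on $G$, let $Z_n$ have law $\mu^{*n}$, and let $S_n=\operatorname{supp}\mu^{*n}$. Thus $S_nS_{n'}=S_{n+n'}$. The measure $\mu$ is

- *non-elementary* if $\bigcup_{n\ge1}S_n$ contains two independent BGIP isometries;
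- *asymptotically asymmetric* if $\Delta$ is non-constant on some $S_r$;
- *admissible* if $\bigcup_{n\ge1}S_n=G$.

### Results

**Theorem 1.** *If $\mu$ is non-elementary and asymptotically asymmetric, then for every $K>0$,*
$$\lim_{n\to\infty}\ \sup_{w\in G,\ t\in\mathbb R}\ \mathbb P\big(|\Delta(Z_nw)-t|\le K\big)=0 .$$
*In particular, $\mathbb P\big(|\tau(Z_n)-\tau(Z_n^{-1})|<K\big)\to0$.*

There is no moment condition on $\mu$, no properness assumption, and no global comparison between $d(x,y)$ and $d(y,x)$.

**Theorem 2.** *The same conclusion holds for every admissible measure on $\mathrm{Out}(F_N)$, $N\ge3$, acting on Outer space with the Lipschitz metric.*

In Theorem 2, $\tau(g^{-1})$ and $\tau(g)$ are the logarithms of the expansion factors of $g$ and $g^{-1}$.

### Previous work

Handel and Mosher [HM] proved that a parageometric automorphism and its inverse have different expansion factors, and they suggested that such a difference is generic. Choi confirmed this by proving the case $w=1$, $t=0$ of both theorems [C3, Theorem 1 and Corollary 1.2]. His is the only earlier proof I know.

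That proof develops a theory of aligned BGIP axes. It then transfers to asymmetric spaces the Schottky sets and pivotal times of [C1, C2], which build on [G], together with a further pivoting argument for translation lengths. With high probability, this expresses $Z_n$ as a cyclically aligned product with many independently variable factors. A binomial estimate finishes the argument. For $\mathrm{Out}(F_N)$, Choi also proves that fully irreducible automorphisms have BGIP, using folding paths and the free factor complex.

### What is new

The contribution is the proof. The uniformity in $w$ and $t$ comes with it.

We vary **one block** of the walk instead of many. We construct a random word $u$ of fixed length such that $\Delta(uw)$ is spread out for *every* $w\in G$. A long walk contains such a block with high probability, and by conjugation invariance the rest of the walk can be absorbed into $w$. So nothing has to be known about the rest of the walk. A discrete intermediate value argument replaces the binomial estimate. The invariance of one half-space replaces the theory of alignment.

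Sections 2–4 prove Theorem 1 and quote no result from the literature. Section 5 proves Theorem 2 from standard facts about trees and currents, without Choi's BGIP theorem. We do not reprove the other limit laws of [C3].

Several ingredients have well-known ancestors. Lemma 4 is a standard property of contracting axes (compare [ACT], [S], [C3, §2.4]), and (H2) below is an inequality of Behrstock type [B], [S]. Lemma 5 is a ping-pong argument. Lemma 6 is in the spirit of the Abels–Margulis–Soifer lemma [AMS] and of Schottky sets [BMSS], [G]. Splitting a chosen measure off $\mu^{*M}$, and placing a variable element between two Schottky words, both occur in [G] and [C3].

## 2. Two height functions

The following proposition contains all the geometry we need.

**Proposition 3.** *Let $a,b$ be independent BGIP isometries. There are functions $p_a,p_b:X\to\mathbb R$ vanishing at $o$, a constant $C>0$ and an integer $R\ge1$ such that, for all $x,y\in X$:*

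- **(H1)** *$p_a(ax)=p_a(x)+1$ and $p_b(bx)=p_b(x)+1$.*
- **(H2)** *$|p_a(x)|\le R$ or $|p_b(x)|\le R$.*
- **(H3)** *If $p_b(x)p_b(y)\le0$ and $|p_b(x)-p_b(y)|\ge R$, then $d(x,y)\ge d(x,o)+d(o,y)-C$.*
- **(H4)** *If $|p_b(x)|\ge R$, then $\rho(o,x)>2C$.*

The height of a point will be the position of its projection along the orbit.

**Lemma 4.** *Let $a$ have BGIP, with orbit $A$. There are a constant $C$ and a function $p:X\to\mathbb Z$, with $p(o)=0$ and $p(ax)=p(x)+1$, having the following property. Suppose that $|p(x)-p(y)|>C$, or that $x$ or $y$ lies in $A$. Let $k$ be an integer between $p(x)$ and $p(y)$, inclusive. Then every geodesic from $x$ to $y$ contains a point $z$ with $\rho(z,a^ko)\le C$. Consequently,*
$$d(x,y)\ge d(x,a^ko)+d(a^ko,y)-C.\tag{1}$$

*Proof.* Nonzero powers of $a$ have unbounded orbits, so $\langle a\rangle$ acts freely on $X$. Choose $p(x)$ with $a^{p(x)}o\in\pi_A(x)$ for one point $x$ in each orbit, and extend by $p(ax)=p(x)+1$. Then $a^{p(x)}o\in\pi_A(x)$ for all $x$, and $p(o)=0$.

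Put $D=\kappa(2\kappa+1)$, so that $d(a^ko,a^lo)\le\kappa+1$ implies $|k-l|\le D$. We have two estimates.

- *(Far.)* If $\gamma$ is a geodesic with $\rho(\gamma,A)>\kappa$, then $p$ varies by at most $D$ on $\gamma$. This follows from BGIP.
- *(Near.)* If $\rho(z,a^lo)\le\kappa+1$, then $|p(z)-l|\le D$. Indeed, $d(a^lo,a^{p(z)}o)\le d(a^lo,z)+d(z,A)\le\rho(z,a^lo)$.

Set $C=D+\kappa+1+3D\rho(o,ao)$. Let $x,y,k$ be as in the statement, and let $\gamma$ be a geodesic from $x$ to $y$.

Every parameter $s$ has a neighbourhood on which $p\circ\gamma$ varies by at most $2D$: use (Near) if $\rho(\gamma(s),A)<\kappa+1$, and (Far) otherwise. Hence some $z_0\in\gamma$ has $|p(z_0)-k|\le D$. If not, the sets $\{p\circ\gamma>k+D\}$ and $\{p\circ\gamma<k-D\}$ would be open and nonempty and would partition the parameter interval.

The geodesic meets the closed set $U=\{\rho(\cdot,A)\le\kappa+\frac12\}$. This is clear if an endpoint lies in $A$, and otherwise it follows from (Far). Let $z$ be a point of $\gamma\cap U$ whose parameter is nearest to that of $z_0$. Either $z=z_0$, or $\rho(\cdot,A)\ge\kappa+\frac12$ on the whole subsegment between them. In both cases $|p(z)-p(z_0)|\le D$.

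Choose $l$ with $\rho(z,a^lo)\le\kappa+1$. By (Near), $|l-k|\le3D$, so $\rho(z,a^ko)\le C$. Finally,
$$d(x,a^ko)+d(a^ko,y)\le d(x,z)+\rho(z,a^ko)+d(z,y)\le d(x,y)+C.\qquad\blacksquare$$

*Proof of Proposition 3.* Take $p_a,p_b$ from Lemma 4, with common constants $C$ and $\kappa$. Then (H1) holds. For any $R>C$, (H3) is (1) with $k=0$. Applying (1) to the pair $(o,x)$ with $k=p_b(x)$ gives
$$d(o,x)\ge|p_b(x)|/\kappa-\kappa-C,$$
so (H4) holds for large $R$.

For (H2), let $y=a^{p_a(x)}o$ and $z=b^{p_b(x)}o$. By Lemma 4, a geodesic from $o$ to $x$ contains points $y',z'$ with $\rho(y,y')\le C$ and $\rho(z,z')\le C$. Since (H2) is symmetric in $a$ and $b$, we may assume that $y'$ comes no later than $z'$. Then
$$d(o,y)+d(y,z)\le d(o,z')+\rho(y,y')+d(z',z)\le d(o,z)+2C.$$
Let $q=b^{p_b(y)}o$. Both $o$ and $z$ lie in the orbit of $b$, so (1), applied to $(o,y)$ and to $(y,z)$, gives
$$d(o,y)+d(y,z)\ge d(o,q)+\rho(q,y)+d(q,z)-2C\ge d(o,z)+\rho(q,y)-2C.$$
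Thus $\rho(a^{p_a(x)}o,\,b^{p_b(y)}o)\le4C$. By independence, $|p_a(x)|$ is bounded by a constant that does not depend on $x$. Take $R$ larger than this constant. ∎

From here on, we use only (H1)–(H4) and the triangle inequality.

## 3. Straight elements

Write
$$|g|=d(o,go),\qquad \|g\|=|g|+|g^{-1}|=\rho(o,go),\qquad \delta(g)=|g|-|g^{-1}|.$$
Multiplying $g$ by $f$ on either side changes each of $|g|$ and $|g^{-1}|$ by at most $\|f\|$. Therefore
$$|\delta(fgh)-\delta(g)|\le2\|f\|+2\|h\|.\tag{2}$$

Call $g$ **straight** if $p_b(go)\ge R$ and $p_b(g^{-1}o)\le-R$.

**Lemma 5.** *If $g$ and $h$ are straight, then $|\Delta(gh)-\delta(g)-\delta(h)|\le2C$.*

*Proof.* Let $H=\{x:p_b(x)\ge0\}$ and let $x\in H$. Applying (H3) to $g^{-1}o$ and $x$, in both orders, gives
$$d(o,gx)\ge d(o,x)+|g|-C,\qquad d(gx,o)\ge d(x,o)+|g^{-1}|-C.\tag{3}$$
We claim that $gx\in H$. Otherwise (H3) applies to $gx$ and $go$, and together with (3) it gives
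$$d(x,o)=d(gx,go)\ge d(gx,o)+|g|-C\ge d(x,o)+\|g\|-2C.$$
This contradicts (H4) at the point $go$. So $gH\subseteq H$, and the same statements hold for $h$.

We may therefore start at $o\in H$, apply $h$ and $g$ alternately, and use (3) at every step. This yields $d(o,(gh)^no)\ge n(|g|+|h|-2C)$, and hence
$$|g|+|h|-2C\le\tau(gh)\le|g|+|h|.$$
The second inequality in (3) likewise gives
$$|g^{-1}|+|h^{-1}|-2C\le\tau\big((gh)^{-1}\big)\le|g^{-1}|+|h^{-1}|.$$
Subtracting proves the lemma. ∎

Random padding makes any element straight with high probability. Put
$$g^{[i,j]}=b^{2R}a^i\,g\,a^jb^{2R}.$$

**Lemma 6.** *Let $g\in G$, and let $i,j$ be independent and uniform on $\{0,\dots,m\}$, where $m\ge1$. Then $g^{[i,j]}$ fails to be straight with probability at most $(4R+2)/m$.*

*Proof.* Fix $j$ and put $x=ga^jb^{2R}o$. By (H1),
$$p_b\big(g^{[i,j]}o\big)=2R+p_b(a^ix).$$
If this is less than $R$, then $|p_b(a^ix)|>R$. By (H2) and (H1), this forces $|p_a(x)+i|\le R$, which holds for at most $2R+1$ values of $i$.

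Similarly, fix $i$ and put $y=g^{-1}a^{-i}b^{-2R}o$. Then
$$p_b\big((g^{[i,j]})^{-1}o\big)=-2R+p_b(a^{-j}y).$$
This exceeds $-R$ only if $|p_a(y)-j|\le R$, which holds for at most $2R+1$ values of $j$. ∎

## 4. Proof of Theorem 1

Fix $K$. Choose independent BGIP isometries $a,b\in\bigcup_nS_n$ and apply Proposition 3. Choose $\phi,\psi$ in some $S_r$ with $\Delta(\phi)\ne\Delta(\psi)$. For a probability measure $\sigma$ on $G$, define
$$Q(\sigma)=\sup_{w\in G,\ t\in\mathbb R}\sigma\{g:|\Delta(gw)-t|\le K\}.$$
We must show that $Q(\mu^{*n})\to0$. Fix an integer $m\ge1$ and put
$$E=2C+8\big(m\|a\|+2R\|b\|\big).$$

**Step 1. Some $S_n$ contains elements $v_1,\dots,v_m$ whose $\delta$-values differ pairwise by more than $2(K+E)$.**

For an integer $\ell\ge1$, consider the elements $h_k=\phi^k\psi^{\ell-k}\in S_{r\ell}$, where $0\le k\le\ell$. Since $h_{k+1}=\phi h_k\psi^{-1}$, inequality (2) gives
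$$|\delta(h_{k+1})-\delta(h_k)|\le2\|\phi\|+2\|\psi\|.$$
On the other hand, by the definition of $\tau$,
$$\delta(h_\ell)-\delta(h_0)=\delta(\phi^\ell)-\delta(\psi^\ell)=\ell\big(\Delta(\phi)-\Delta(\psi)\big)+o(\ell).$$
So the sequence $\delta(h_k)$ crosses an arbitrarily long interval in steps bounded independently of $\ell$. For large $\ell$ we can select $v_1,\dots,v_m$ among the $h_k$.

**Step 2. Some $S_M$ carries a finitely supported probability measure $\nu$ with $Q(\nu)\le(8R+5)/m$.**

Choose $i,j\in\{0,\dots,m\}$ and $v\in\{v_1,\dots,v_m\}$ uniformly and independently. Let $\nu$ be the law of
$$u=\big(a^ib^{4R}a^{m-i}\big)\;v\;\big(a^jb^{4R}a^{m-j}\big).$$
Each such word consists of $2m$ factors $a$, $8R$ factors $b$ and one factor from $S_{r\ell}$. So all of them lie in a single $S_M$.

Fix any $w\in G$ and $t\in\mathbb R$. Moving the prefix $a^ib^{2R}$ to the end shows that $uw$ is conjugate to
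$$v^{[m-i,\,j]}\cdot w^{[m-j,\,i]}.$$
By Lemma 6, both factors are straight outside an event of probability at most $(8R+4)/m$. When both are straight, Lemma 5 and (2) give
$$|\Delta(uw)-\delta(v)-\delta(w)|\le E.$$
In that case $|\Delta(uw)-t|\le K$ forces $|\delta(v)+\delta(w)-t|\le K+E$. By Step 1, at most one of the $m$ choices of $v$ satisfies this inequality. Hence $Q(\nu)\le(8R+4)/m+1/m$.

**Step 3. One block suffices.**

The function $Q$ is convex, being a supremum of linear functions. It also satisfies
$$Q(\sigma*\sigma')\le\min\{Q(\sigma),Q(\sigma')\}.$$
To see this, write $\Delta(g\cdot g'w)=\Delta(g'\cdot wg)$ and condition on $g'$ or on $g$.

Since $\nu$ has finite support in $S_M$, we can write $\mu^{*M}=\theta\nu+(1-\theta)\nu'$, where $0<\theta<1$ and $\nu'$ is a probability measure. Then
$$Q(\mu^{*(M+n)})\le\theta\,Q(\nu*\mu^{*n})+(1-\theta)\,Q(\nu'*\mu^{*n})\le\theta\,Q(\nu)+(1-\theta)\,Q(\mu^{*n}).$$
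Taking upper limits gives
$$\limsup_{n\to\infty} Q(\mu^{*n})\le Q(\nu)\le\frac{8R+5}m.$$
Since $m$ is arbitrary and $R$ does not depend on $m$, Theorem 1 follows. ∎

## 5. Outer space: proof of Theorem 2

Let $G=\mathrm{Out}(F_N)$ with $N\ge3$, and let $X$ be Outer space, viewed as a space of $F_N$-trees of covolume one. Write $\ell_T(c)$ for the length of a conjugacy class $c$ in a tree $T$. The left action is given by $\ell_{gT}(c)=\ell_T(g^{-1}c)$. Let $o$ be the rose with equal edge lengths on a basis $e_1,\dots,e_N$.

Sections 3 and 4 used only asymptotic asymmetry and two elements of $\bigcup_nS_n$ satisfying (H1)–(H4). We check these directly. The height functions below are modelled on those of Kapovich–Lustig [KL2] and on Hamenstädt's balancing projection [H].

### Quoted facts

**(O1)** The cone $\overline{cv}_N$ of very small trees and the cone of nonzero geodesic currents have compact metrizable projectivizations. There is a continuous pairing $\langle T,\eta\rangle\ge0$ between them. It is homogeneous in each variable, satisfies $\langle gT,g\eta\rangle=\langle T,\eta\rangle$, and is positive for $T\in X$. Each nontrivial conjugacy class $c$ defines a current $\eta_c$ with $\langle T,\eta_c\rangle=\ell_T(c)$, and the multiples of these currents are dense. See [KL1] and [KL2, §2].

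**(O2)** For $x,y\in X$,
$$e^{d(x,y)}=\sup_c\frac{\ell_y(c)}{\ell_x(c)}=\max_\eta\frac{\langle y,\eta\rangle}{\langle x,\eta\rangle}.$$
The first equality is in [FM]. The second follows from (O1).

**(O3)** An atoroidal fully irreducible $g$ has two distinct fixed projective trees $[T_\pm]$. It also has currents $\eta_\pm$ with $g^{\pm1}\eta_\pm=\lambda_\pm\eta_\pm$, where $\lambda_\pm>1$. For each sign,
$$\langle T,\eta_\pm\rangle=0\iff[T]=[T_\pm],\qquad \langle T_\pm,\eta\rangle=0\iff[\eta]=[\eta_\pm].$$
See [KL1, Theorem 1.3], and [KL2, Propositions 3.2, 3.3, 3.7], where the signs of the trees are reversed.

**(O4)** There are atoroidal fully irreducibles $a,b$ whose four fixed projective trees are distinct. This is [KL2, Proposition 3.10], together with the classical existence of an atoroidal fully irreducible in each rank $N\ge3$.

### The height functions

For $g\in\{a,b\}$, take the data of (O3) with $\langle o,\eta_\pm\rangle=1$, and define
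$$p_g(T)=\frac1{\log(\lambda_+\lambda_-)}\,\log\frac{\langle T,\eta_-\rangle}{\langle T,\eta_+\rangle}.$$
This is a continuous function from projectivized $\overline{cv}_N$ to $[-\infty,\infty]$. It vanishes at $o$ and equals $\pm\infty$ exactly at $[T_\pm]$.

Property (H1) follows from $\langle gT,\eta_\pm\rangle=\lambda_\pm^{\mp1}\langle T,\eta_\pm\rangle$. By (O4), $\min(|p_a|,|p_b|)$ is a finite continuous function on a compact space, so (H2) holds for large $R$. By (O2),
$$e^{-d(x,o)}\le\langle x,\eta_\pm\rangle\le e^{d(o,x)}.$$
Thus $|p_g(x)|\log(\lambda_+\lambda_-)\le\rho(o,x)$, and for any $C$, property (H4) holds for large $R$.

It remains to prove (H3) for some $C$ and $R$, since increasing $R$ preserves it. Suppose this fails. Then there are $x_n,y_n\in X$ with $p_b(x_n)p_b(y_n)\le0$, with $|p_b(x_n)-p_b(y_n)|\to\infty$, and with
$$D_n:=d(x_n,o)+d(o,y_n)-d(x_n,y_n)\to\infty.$$
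The triangle inequality gives $D_n\le\rho(o,x_n)$.

The sets
$$\Sigma=\{\eta:\langle o,\eta\rangle=1\},\qquad \mathcal T=\Big\{T:\max_{\eta\in\Sigma}\langle T,\eta\rangle=1\Big\}$$
are continuous sections of the two projectivizations, so they are compact. By (O2), $\hat x=e^{-d(o,x)}x$ lies in $\mathcal T$ for each $x\in X$. Also by (O2), we can choose $\eta_n\in\Sigma$ with $\langle x_n,\eta_n\rangle=e^{-d(x_n,o)}$, and then
$$\langle\hat x_n,\eta_n\rangle=e^{-\rho(o,x_n)}\le e^{-D_n},\qquad \langle\hat y_n,\eta_n\rangle\le e^{-d(o,y_n)+d(x_n,y_n)}\langle x_n,\eta_n\rangle=e^{-D_n}.$$
Pass to a subsequence along which $(\hat x_n,\hat y_n,\eta_n)\to(T,T',\eta)$. Then $\langle T,\eta\rangle=\langle T',\eta\rangle=0$.

At least one of $p_b(T)$ and $p_b(T')$ is infinite, so one of $[T],[T']$ is a fixed tree $[T_\pm]$ of $b$. By (O3), $[\eta]=[\eta_\pm]$, and then $[T]=[T']=[T_\pm]$. So $p_b(x_n)$ and $p_b(y_n)$ have the same infinite limit. This contradicts $p_b(x_n)p_b(y_n)\le0$, and (H3) follows.

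### Asymptotic asymmetry

We use the example recalled in the introduction of [HM], extended to fix $e_i$ for $i>3$:
$$\phi:(e_1,e_2,e_3)\mapsto(e_1e_3,\ e_1,\ e_2),\qquad \phi^{-1}:(e_1,e_2,e_3)\mapsto(e_2,\ e_3,\ e_2^{-1}e_1).$$
The words $\phi^n(e_1)$ are positive, hence cyclically reduced. Their lengths satisfy $L_n=L_{n-1}+L_{n-3}$, so their exponential growth rate exceeds $1.4$.

The lengths of the words $\phi^{-n}(e_1)$ satisfy $L'_n\le L'_{n-2}+L'_{n-3}$, so their growth rate is less than $1.4$. The words $\phi^{-n}(e_2)$ and $\phi^{-n}(e_3)$ have lengths $L'_{n+1}$ and $L'_{n+2}$. By (O2),
$$\tau(\phi)<\log1.4<\tau(\phi^{-1}).$$

Since $\mu$ is admissible, $\phi\in S_r$ and $1\in S_s$ for some $r,s\ge1$. Then $S_{rs}$ contains both $\phi^s$ and $1$, and $\Delta(\phi^s)=s\Delta(\phi)\ne0=\Delta(1)$. So $\mu$ is asymptotically asymmetric. Admissibility also gives $a,b\in\bigcup_nS_n$. Sections 3 and 4 now apply and prove Theorem 2. ∎

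## References

- [AMS] H. Abels, G. Margulis, G. Soifer, *Semigroups containing proximal linear maps*, Israel J. Math. 91 (1995).
- [ACT] G. Arzhantseva, C. Cashen, J. Tao, *Growth tight actions*, Pacific J. Math. 278 (2015).
- [B] J. Behrstock, *Asymptotic geometry of the mapping class group and Teichmüller space*, Geom. Topol. 10 (2006).
- [BMSS] A. Boulanger, P. Mathieu, C. Sert, A. Sisto, *Large deviations for random walks on Gromov-hyperbolic spaces*, Ann. Sci. Éc. Norm. Supér. 56 (2023).
- [C1] I. Choi, *Random walks and contracting elements I: Deviation inequality and limit laws*, arXiv:2207.06597.
- [C2] I. Choi, *Random walks and contracting elements II: Translation length and quasi-isometric embedding*, Groups Geom. Dyn. 19 (2025), 1373–1423.
- [C3] I. Choi, *Random walks and contracting elements III: Outer space and outer automorphism group*, arXiv:2212.12122.
- [FM] S. Francaviglia, A. Martino, *Metric properties of Outer space*, Publ. Mat. 55 (2011).
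- [G] S. Gouëzel, *Exponential bounds for random walks on hyperbolic spaces without moment conditions*, Tunis. J. Math. 4 (2022).
- [H] U. Hamenstädt, *Lines of minima in Outer space*, Duke Math. J. 163 (2014); arXiv:0911.3620.
- [HM] M. Handel, L. Mosher, *Parageometric outer automorphisms of free groups*, Trans. Amer. Math. Soc. 359 (2007); arXiv:math/0410018.
- [KL1] I. Kapovich, M. Lustig, *Intersection form, laminations and currents on free groups*, Geom. Funct. Anal. 19 (2010); arXiv:0711.4337.
- [KL2] I. Kapovich, M. Lustig, *Ping-pong and Outer space*, J. Topol. Anal. 2 (2010); arXiv:0902.4017.
- [S] A. Sisto, *Contracting elements and random walks*, J. Reine Angew. Math. 742 (2018).
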